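# A necessary and sufficient condition for removability of isolated singularities of higher order differential inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kon'kov and Shishkov gave sufficient conditions for all solutions of $\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,u)\ge f(x)g(|u|)$ in a punctured ball to have a removable singularity. We give a condition that contains theirs and is also necessary for a large class of weights. It says that two scalar first order differential inequalities have no global solutions. Several explicit criteria follow. They show, in particular, that the orders $m\le2$ and $m\ge3$ behave differently.

## 1. The problem and known results

Let $m,n\ge1$ and let $B_1$ be the unit ball of $\mathbb R^n$. We consider
$$\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,u)\ge f(x)g(|u|)\quad\text{in }B_1\setminus\{0\}.\tag{1}$$
The $a_\alpha$ are Carathéodory functions with $|a_\alpha(x,\zeta)|\le A|\zeta|$, and $f$ is positive and measurable. The function $g:[0,\infty)\to[0,\infty)$ is convex, nondecreasing, nonconstant, and positive on $(0,\infty)$.

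As in [1], $u$ is a *solution* if $u$ and $fg(|u|)$ are integrable outside every neighbourhood of $0$ and
$$(-1)^m\int\sum_{|\alpha|=m} a_\alpha(x,u)\,\partial^\alpha\varphi\,dx\ge\int fg(|u|)\varphi\,dx\tag{2}$$
for all $0\le\varphi\in C_0^\infty(B_1\setminus\{0\})$. Its singularity is *removable* if $u,fg(|u|)\in L^1(B_1)$ and (2) holds for all $0\le\varphi\in C_0^\infty(B_1)$.

We call $(f,g)$ **removing** if every solution has a removable singularity, for every choice of $A$ and $a_\alpha$.

Put $g^*(\xi)=\sup_{t\ge0}(\xi t-g(t)+g(0))$. Three conditions will recur:
$$\int_{B_1}f\,g^*(c/f)\,dx<\infty\quad\text{for some }c>0,\tag{I}$$
$$\int_1^\infty\Big(\frac t{g(t)}\Big)^{1/m}\frac{dt}t<\infty,\tag{KO}$$
$$\int_{B_1}f(x)\,g(\varepsilon|x|^{m-n})\,dx=\infty\quad\text{for all }\varepsilon>0.\tag{D}$$
Condition (I), with $c=1$, is assumed in [1] and [2]. In our form it is automatic if $\operatorname{ess\,inf}f>0$.

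For a fixed $\sigma>1$, let $f_-(r)$ and $f_+(r)$ be the essential infimum and supremum of $f$ on $B_1\cap\{r/\sigma<|x|<\sigma r\}$.

The subject goes back to Brezis–Véron [5] and Vázquez–Véron [6]. The best results I know for general $f$ and $g$ are the following.

**(A)** Kon'kov and Shishkov [1, Theorem 2.1] assume (I) and $g(\varepsilon r^{m-n}t)\ge\varepsilon^\lambda\rho(r)h(t)$ for $\varepsilon,r\in(0,1)$ and $t>0$. Here $\lambda\ge1$, $\rho\ge 0$, and $h$ is positive and nondecreasing. They prove that $(f,g)$ is removing if
$$\int_1^\infty\Big(\frac t{h(t)}\Big)^{\frac1{\lambda(m-1)+1}}\frac{dt}t<\infty,\qquad\int_0r^{n-1}\rho\,f_-^\lambda f_+^{1-\lambda}\,dr=\infty .$$

**(B)** In [2] they take $g(0)=0$ and treat compact singular sets $S$ whose $r$-neighbourhoods satisfy $|S_r\setminus S|\le Cr^{n-D}$. Put
$$d=n-D-m,\qquad\Psi(t)=\int_t^\infty\Big(\frac\tau{g(\tau)}\Big)^{1/m}\frac{d\tau}\tau,\qquad\Lambda(r)=r\operatorname*{ess\,inf}_{S_r\setminus S}f^{1/m}.$$
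Their Theorems 2.1–2.4 prove removability under (I), (KO), and hypotheses which give one of the following, as $r\to0$, for all $c>0$:

- (B1) $r^d\Psi^{-1}(c\Lambda(r))\to0$;
- (B2) $r^d\Psi^{-1}(c\Lambda(r))=O(1)$ and $\liminf\Lambda(r)^mr^dg(cr^{-d})>0$.

**(C)** For positive solutions and the Laplacian, Kon'kov [4, Theorems 6.1.1 and 6.1.5, as quoted in [3]] has a sufficient condition of the form of Corollary 2 below.

In the opposite direction, Kon'kov and Shishkov [3] proved in 2026 that (KO) is necessary for $\Delta^{m/2}$, even without convexity of $g$.

These results leave a gap between the sufficient and the necessary conditions, already for the Laplacian.

## 2. New results

Write $s=\log(1/|x|)$ and $\mathcal A(a,b)=\{x\in B_1:a<s<b\}$. For $\ell\in(0,1]$ put
$$F_-(s)=\operatorname*{ess\,inf}_{\mathcal A(s-\ell,s+\ell)}|x|^mf,\qquad F_+(s)=\operatorname*{ess\,sup}_{\mathcal A(s-\ell,s+\ell)}|x|^mf.$$
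Define
$$k(t)=\inf_{\tau\ge t}\frac{g(\tau)}\tau,\qquad K(z)=k(e^z),\qquad\Theta(\xi)=\min\{\xi,\xi^{1/m}\},$$
$$d=n-m,\qquad\kappa=\begin{cases}2\lfloor (m-1)/2\rfloor,&n\ge2,\\ m-1,&n=1.\end{cases}$$
All derivatives of order $m$ of $|x|^\kappa$ vanish away from $0$, and $d+\kappa\ge0$.

**Definition.** Let $F\ge0$, and let $y$ be a locally Lipschitz function on some half-line $[s_0,\infty)$. We call $y$ a *slow path* for $F$ if, for some $\epsilon>0$,
$$\epsilon F(s)K\big(y+ds\big)\le y'\le\tfrac12\quad\text{a.e.}$$
We call $y$ a *fast path* for $F$ if, for some $\epsilon>0$,
$$y'\ge\epsilon\,\Theta\Big(F(s)K\big(y+(d+\kappa)s\big)\Big)\quad\text{a.e.}$$
A *path* is either of these.

We call $f$ *regular* if it is bounded outside every neighbourhood of $0$ and, for some $\ell$, $\theta\in\mathbb R$ and $C$,
$$F_+(s)\le CF_-(s+\theta)\quad\text{for large }s.$$
For regular $f$ we use this $\ell$. The inequality holds if $f_+\le Cf_-$. It also holds if $f\asymp|x|^ap(|x|)$ with $a\in\mathbb R$ and $p$ any positive monotone function.

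**Theorem 1.**

**(a)** Let $f$ be any positive measurable function satisfying (I). If $F_-$ has no path for some $\ell$, then $(f,g)$ is removing.

**(b)** Let $f$ be bounded outside every neighbourhood of $0$, and let $g(0)=0$ or $m\le n$. If $F_+$ has a path for some $\ell$, then (1), with a suitable linear operator, has a radial solution with a nonremovable singularity. For even $m<n$ the operator can be taken to be a positive multiple of $\Delta^{m/2}$.

**(c)** Let $f$ be regular and satisfy (I), and let $g(0)=0$ or $m\le n$. Then **$(f,g)$ is removing if and only if $F_-$ has no path.**

In the setting of (c) with even $m<n$, removability for all the inequalities $\Delta^{m/2}u\ge cfg(|u|)$, $c>0$, therefore implies removability for every operator in (1).

The first consequence eliminates $\lambda$ and $f_+$ from (A).

**Corollary 2.** Assume (I). Let $g(r^{m-n}t)\ge\rho(r)h(t)$ for $r\in(0,1)$ and $t\ge1$, where $\rho\ge0$ is measurable and $h$ is positive and nondecreasing. Suppose that, for all $\varepsilon>0$,
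$$\int_1^\infty\Big(\frac t{h(t)}\Big)^{1/m}\frac{dt}t<\infty,\qquad\int_0r^{n-1}\rho f_-\,dr=\infty,\qquad\int_0r^{n-1}g(\varepsilon r^{m-n})f_-\,dr=\infty.$$
Then $(f,g)$ is removing.

This contains (A). Indeed, $\int_1^\infty(t/h)^a\,dt/t$ converges exactly when $\sum_i(2^i/h(2^i))^a$ does, so convergence persists when $a$ increases. Also $f_-^\lambda f_+^{1-\lambda}\le f_-$, and the hypotheses of (A) give $g(\varepsilon r^{m-n})\ge h(\varepsilon)\rho(r)$.

**Corollary 3.** Let $f$ and $g$ be as in Theorem 1(c). Then (KO) and (D) are necessary for $(f,g)$ to be removing. Moreover:

**(i)** Suppose $g(\lambda t)\ge c\lambda^pg(t)$ for some $p>1$, $c>0$, all $\lambda\ge1$ and all $t>0$ (all $t\ge1$ suffices if $m\le n$). Then $(f,g)$ is removing if and only if (D) holds.

**(ii)** If $m=n$, then $(f,g)$ is removing if and only if (KO) holds and $f\notin L^1(B_1)$.

**(iii)** If $m<n$ and $g(t)=t\log^\nu(e+t)$ with $\nu>m$, then $(f,g)$ is removing if and only if
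$$\limsup_{r\to0}\ \Big(\log\frac1r\Big)^{\nu/m-1}\int_{|x|<r}\frac{f^{1/m}(x)}{|x|^{n-1}}\,dx=\infty.$$

**(iv)** Let $3\le m<n$ and $f\asymp|x|^{\gamma-m}$ with $\gamma>0$. Suppose $g(t)\ge ct\log^\nu t$ for large $t$, where $c>0$ and $\nu>m(d+\kappa)/\kappa$. Then $(f,g)$ is removing if and only if (D) holds, that is, $\int_1^\infty g(t)t^{-2-\gamma/d}dt=\infty$.

For example, take $f=|x|^{-m}\log^{-\beta}(e/|x|)$ in (iii). The exact condition is $\beta<\nu$. In contrast, (B) requires $\beta<\nu-m$, while (A) and (C) require $\beta\le\nu-m+1$. To see the last claim, note that for large $s$ the condition on $h$ gives some $t\in[e^s,e^{2s}]$ with $h(t)\ge ts^m$. Hence $\rho(e^{-s})\le Ce^{ds}s^{\nu-m}$.

Statement (iv) fails for $m\le2$. In particular, (KO) and (D) together do not characterize removability.

**Proposition 4.** Let $m\in\{1,2\}$, $n>m$, $f\equiv1$ and $1<p<n/(n-m)$. There is a convex $g\ge t^p$ with $g(0)=0$ which satisfies (KO) and (D), but for which $(f,g)$ is not removing.

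Section 6 extends the sufficiency argument to compact sets and recovers (B).

The proofs use the test function method (see [7]). Jensen's inequality on shells and the use of doubling radii come from [1, 2]. Iteration below a supersolution is also used in [3]. The new ingredients are the sign alternative for the fluxes associated with $1$ and $|x|^\kappa$, the averaged flux $Z$ below, and constructions that match the resulting bounds.

### Elementary facts

From now on $w=\ell/2$, and $c,C$ are positive constants independent of the running variables. For $\lambda\ge1$,
$$\lambda^{1/m}\Theta(\xi)\le\Theta(\lambda\xi)\le\lambda\Theta(\xi).$$
The function $k$ is positive and nondecreasing, and $\inf k>0$ if $g(0)>0$. Convexity gives $tk(t)\le g(t)\le g(0)+tk(t)$. Hence
$$g(t)\le Ctk(t)\quad\text{on each }[t_0,\infty),\ t_0>0,\text{ and on }(0,\infty)\text{ if }g(0)=0.\tag{3}$$

If $y$ is a slow path for $F$, or if $y-\kappa s$ is a fast path for $F$, then
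$$y'\ge\epsilon\,\Theta\big(F(s)K(y+ds)\big).\tag{4}$$

**Lemma 5.** Suppose $F_-(s)k(ce^{ds})\le\int_{\mathcal A(s-w,s)}H\,dx$ for large $s$, where $0\le H\in L^1(B_1)$. Then $F_-$ has a slow path.

*Proof.* The left side, $q(s)$, is bounded and integrable near $\infty$. Take $y=\log c-\epsilon\int_s^\infty q$ with $\epsilon$ small. ∎

## 3. Proof of Theorem 1(a)

Let $u$ be a solution. For $j\in\{0,\kappa\}$ put
$$V(a,b)=\int_{\mathcal A(a,b)}|x|^{-m}|u|\,dx,\qquad M_j(a,b)=\int_{\mathcal A(a,b)}|x|^jfg(|u|)\,dx.$$
Let $\phi(s)$ be the essential infimum of $|x|^mf$ on $\mathcal A(s-w,s+w)$. Then $F_-(t)\le\phi(s)$ for $|t-s|\le w$.

The measure $|x|^{-m}dx$ gives $\mathcal A(t-w,t)$ mass at most $Ce^{-dt}$. So, if $s\le t\le s+w$ and $V=V(t-w,t)>0$, Jensen's inequality yields
$$M_0(t-w,t)\ge\phi(s)\,V\,k(ce^{dt}V).\tag{5}$$

Fix a smooth nonincreasing $\psi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $a\ge1$ and $0<\delta\le w$, put $\psi_{a,\delta}(x)=\psi((\log(1/|x|)-a)/\delta)$. Then $|D^i\psi_{a,\delta}|\le C(\delta|x|)^{-i}$ for $i\le m$. Define the flux
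$$\Phi_j(a,\delta)=(-1)^m\int_{\mathcal A(a,a+\delta)}\sum_{|\alpha|=m} a_\alpha(x,u)\,\partial^\alpha\big(|x|^j\psi_{a,\delta}\big)\,dx.$$
It satisfies
$$|\Phi_j(a,\delta)|\le C\delta^{-m}e^{-ja}V(a,a+\delta).\tag{6}$$
For $b\ge a+\delta$, use $|x|^j(\psi_{b,\delta'}-\psi_{a,\delta})\ge0$ in (2). Since $D^m|x|^j=0$ away from $0$, we get
$$\Phi_j(b,\delta')\ge\Phi_j(a,\delta)+M_j(a+\delta,b).\tag{7}$$

**Lemma 6.** Suppose $\Phi_j(a_0,\delta_0)>0$ for some $a_0,\delta_0$. Then there are $\epsilon>0$ and a locally Lipschitz $y$ on a half-line such that
$$y'\ge\epsilon\Theta(Q),\qquad Q(t)=F_-(t)K\big(y(t)+(d+j)t\big).$$
If, in addition, $j=0$ and $\Phi_\kappa\le0$ everywhere, then $Q$ is bounded.

*Proof.* Put $a_1=a_0+\delta_0$ and $s_0=a_1+w$. Define
$$E(s)=\Phi_j(a_0,\delta_0)+M_j(a_1,s)\quad(s\ge a_1),\qquad Z(s)=\int_0^w\tau^{m-1}E(s-\tau)\,d\tau\quad(s\ge s_0).$$
Both functions are finite, positive and nondecreasing.

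*Step 1: a lower bound for $V$.* By (6) and (7),
$$\delta^mE(a)\le Ce^{-ja}V(a,a+\delta)\qquad(a\ge a_1,\ 0<\delta\le w).\tag{8}$$
Put $\tau_i=2^{-i}w$ and apply (8) with $a=s-\tau_i$, $\delta=\tau_{i+1}$. The corresponding shells are disjoint, so
$$Z(s)\le C\sum_{i\ge1}\tau_{i+1}^mE(s-\tau_i)\le Ce^{-js}V(s-w,s).\tag{9}$$

*Step 2: growth of $Z$.* Let $s\ge s_0$ and $s\le t\le s+w$. By (9), $V(t-w,t)\ge ce^{jt}Z(s)$. Thus (5) gives, for a suitable $c_1>0$,
$$M_0(t-w,t)\ge q(s)V(t-w,t),\qquad q(s):=\phi(s)\,k\big(c_1e^{(d+j)s}Z(s)\big).\tag{10}$$
Consequently
$$E(t)-E(t-w)\ge e^{-jt}M_0(t-w,t)\ge c\,q(s)Z(s).$$
We use this twice. First, put $t=s+w-\tau$ and integrate against $\tau^{m-1}d\tau$. Second, put $t=s$ and note that $Z(s+\delta)\ge\delta^mE(s)/m$. For some $c_2>0$ we obtain
$$Z(s+w)\ge(1+c_2q(s))Z(s),\qquad Z(s+\delta)\ge c_2\delta^mq(s)Z(s)\quad(0<\delta\le w).\tag{11}$$

*Step 3: construction of $y$.* Starting from $s_0$, define $s_{i+1}$ and $\eta_i$ as follows.

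- If $c_2w^mq(s_i)\ge2$, put $s_{i+1}=s_i+(2/(c_2q(s_i)))^{1/m}$ and $\eta_i=\log2$.
- Otherwise put $s_{i+1}=s_i+w$ and $\eta_i=\log(1+c_2q(s_i))$.

In both cases $s_{i+1}-s_i\le w$, and by (11),
$$Z(s_{i+1})\ge e^{\eta_i}Z(s_i),\qquad c\,(s_{i+1}-s_i)\Theta(q(s_i))\le\eta_i\le C.$$
We have $s_i\to\infty$. Otherwise all late steps would be of the first kind, and $Z$ would be unbounded on a bounded interval.

Let $y$ be linear on each $[s_i,s_{i+1}]$, with $y(s_0)=\log Z(s_0)-N$ and $y(s_{i+1})-y(s_i)=\eta_i$. On $[s_i,s_{i+1}]$ we have $y\le\log Z(s_i)+C-N$. For a sufficiently large constant $N$, this gives $Q\le q(s_i)$ on that interval. Hence $y'\ge c\Theta(Q)$.

*Step 4: boundedness.* Let $j=0$, $\Phi_\kappa\le0$ and $s\ge s_0$. Let $V',M'$ be the values of $V,M_0$ on $(s-w,s)$, and let $V'',M''$ be their values on $(s,s+w)$. By (8),
$$M'\le E(s)\le CV''.$$
By (7), the sign of $\Phi_\kappa(s+w,w)$, and (6),
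$$e^{-\kappa(s+w)}M''\le M_\kappa(s,s+w)\le-\Phi_\kappa(s-w,w)\le Ce^{-\kappa s}V'.$$
Together with (10), these give
$$q(s)^2V'V''\le M'M''\le CV'V''.$$
By (9), $V'V''>0$. So $q$ is bounded, and therefore so is $Q$. ∎

Now assume that $F_-$ has no path. Lemma 6 with $j=\kappa$ shows that $\Phi_\kappa\le0$ everywhere.

Suppose $\Phi_0>0$ somewhere. Lemma 6 then gives $y$ with $Q$ bounded. For small $\epsilon_1>0$ we have $\epsilon_1Q\le\min\{y',1/2\}$. The function $y(s_0)+\epsilon_1\int_{s_0}^sQ$ is at most $y$, so it is a slow path. This is a contradiction.

Thus $\Phi_0\le0$ everywhere. By (7), $M_0(1+w,\infty)\le-\Phi_0(1,w)$, so $fg(|u|)\in L^1(B_1)$. Young's inequality $c|u|\le fg(|u|)+fg^*(c/f)$ and (I) give $u\in L^1(B_1)$.

If $\liminf_{s\to\infty}V(s-w,s)>0$, then (5) and Lemma 5 give a slow path. Hence $V(t_i,t_i+w)\to0$ for some $t_i\to\infty$.

Let $0\le\varphi\in C_0^\infty(B_1)$ and use $\varphi\psi_{t_i,w}$ in (2). The terms in which a derivative falls on $\psi_{t_i,w}$ are bounded by $CV(t_i,t_i+w)\to0$. The other terms converge by dominated convergence. So (2) holds for $\varphi$. ∎

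## 4. Proof of Theorem 1(b) and (c)

### The operators

Write $r=|x|$ and $\omega=x/r$, and put
$$T_iu=(-1)^i\sum_{j_1,\dots,j_i}\partial_{j_1}\cdots\partial_{j_i}(\omega_{j_1}\cdots\omega_{j_i}u).$$
The formal adjoint of $T_i$ is $\partial_r^i$. Hence $T_iu=r^{1-n}(-\partial_r)^i(r^{n-1}u)$.

Each operator $L$ in the table below is rotation invariant and has the form $\sum_{|\alpha|=m}\partial^\alpha(b_\alpha(x)u)$ with bounded $b_\alpha$. On radial functions,
$$L\big(r^{m-n}U(s)\big)=r^{-n}P(\partial_s)U.$$
One finds $P$ by applying $L$ to $r^{m-n-\lambda}$. For $n\ge2$ put $l=\kappa/2$ and $P_l(\lambda)=\prod_{i=0}^{l-1}(\lambda-2i)(\lambda-2i+n-2)$.

| Case | $L$ | $P(\lambda)$ |
|---|---|---|
| all $m,n$ | $T_m$ | $\lambda(\lambda-1)\cdots(\lambda-m+1)$ |
| $m$ odd, $n\ge2$ | $\Delta^lT_1$ | $P_l(\lambda)(\lambda-\kappa)$ |
| $m$ even, $n\ge3$ | $\Delta^{m/2}$ | $P_l(\lambda)(\lambda-\kappa)(\lambda-\kappa+n-2)$ |
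| $m$ even, $n=2$ | $\Delta^l(2\Delta-T_2)$ | $P_l(\lambda)(\lambda-\kappa)(\lambda-\kappa+1)$ |

Each $P$ is monic, has integer roots, and factors as $P(\lambda)=\lambda\tilde P(\lambda)$.

It suffices to find $U\in W^{m,\infty}_{\rm loc}([0,\infty))$ such that $u=r^{m-n}U(s)$ satisfies
$$fg(|u|)\le CLu\ \text{ a.e.},\qquad\tilde P(\partial_s)U>0\ \text{ for }s>0.\tag{12}$$
Indeed, $u$ then solves (1) for the operator $CL$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ for $s\le1$ and $\chi=1$ for $s\ge2$. Then $\varphi=\chi(\log(1/|x|))$ belongs to $C_0^\infty(B_1)$, and $L^*\varphi=r^{-m}P(-\partial_s)\chi$. Therefore
$$\int uL^*\varphi\,dx=-|S^{n-1}|\int_1^2\chi'\,\tilde P(\partial_s)U\,ds<0.$$
So (2) fails for $\varphi$, and the singularity is not removable.

Let $y$ be a path for $F_+$. Continue it to the left with slope $1/2$. Since $F_+$ is bounded on bounded intervals, after decreasing $\epsilon$ its defining inequality holds on all of $[0,\infty)$.

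### Slow paths

Take $L=T_m$, or $L=\Delta^{m/2}$ if $m$ is even and $m<n$. In both cases the roots of $\tilde P$ are nonzero integers.

Let $\mu$ be such a root, and let $H$ be continuous with $|H|\le Ce^y$ on $\mathbb R$. The equation $v'-\mu v=H$ has the solution
$$v(s)=-\int_0^\infty e^{-\mu\tau}H(s+\tau)\,d\tau\quad(\mu>0),\qquad v(s)=\int_0^\infty e^{\mu\tau}H(s-\tau)\,d\tau\quad(\mu<0).$$
Since $0\le y'\le1/2$, we have $|v|\le2Ce^y$. Applying this once for each root and multiplying by a constant, we obtain $U$ with
$$\tilde P(\partial_s)U=ce^y,\qquad|U|\le e^y.$$
Then $|u|\le e^{y+ds}$. Either $g(0)=0$ or $d\ge0$, so (3) applies at $t=e^{y+ds}$. Hence
$$fg(|u|)\le Cr^{-n}e^yF_+(s)K(y+ds)\le Cr^{-n}y'e^y\le CLu.$$
This proves (12).

### Fast paths

Take $L=T_m$ if $n=1$, and otherwise the applicable one of the last three rows. Then $\kappa$ is the largest root of $P$, and it is simple. So
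$$P(\lambda+\kappa)=\lambda\prod_{i=1}^{m-1}(\lambda+\mu_i),\qquad\mu_i\ge1.$$
Let $G$ be the convolution on $[0,\infty)$ of the functions $1,e^{-\mu_1\tau},\dots,e^{-\mu_{m-1}\tau}$. It is the causal fundamental solution of $P(\partial_s+\kappa)$, and $0\le G(\tau)\le\min\{1,\tau\}^{m-1}$.

Put
$$q(t)=K\big(y(t)+(d+\kappa)t\big)\operatorname*{ess\,sup}_{\mathcal A(t-w,t+w)}|x|^mf>0.$$
The function $y+(d+\kappa)s$ is nondecreasing. Hence $F_+(s)K(y(s)+(d+\kappa)s)\ge q(t)$ for $t\le s\le t+w$. It follows that
$$y'(t)\ge\epsilon\Theta(q(t))\ \text{ a.e.},\qquad y(s)-y(t)\ge\epsilon\min\{w,s-t\}\,\Theta(q(t))\quad(s\ge t).$$
Since $q\le\Theta(q)(1+\Theta(q))^{m-1}$, we deduce
$$G(s-t)q(t)\le Cy'(t)\big(1+y(s)-y(t)\big)^{m-1}.$$
Define the positive operator $\mathcal Tv(s)=\int_0^sG(s-t)q(t)v(t)\,dt$. The substitution $\tau=y(s)-y(t)$ gives
$$\mathcal T(e^y)(s)\le Ce^{y(s)}\int_0^\infty(1+\tau)^{m-1}e^{-\tau}d\tau=:C_1e^{y(s)}.$$

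Put $\eta=1/(2C_1)$, $W_0=e^{y(0)}/2$ and $W=\sum_{i\ge0}(\eta\mathcal T)^iW_0$. Then $W_0\le W\le e^y$ and $W=W_0+\eta\mathcal TW$. Therefore $U=e^{\kappa s}W$ satisfies
$$P(\partial_s)U=\eta qU>0.$$
The derivatives of $W$ of orders $1,\dots,m-1$ vanish at $0$. So $\tilde P(\partial_s)U$ equals $\tilde P(\kappa)W_0\ge0$ at $s=0$, and it is positive for $s>0$.

Finally, $W_0\le u\le e^{y+(d+\kappa)s}$. By (3),
$$fg(u)\le Cr^{-m}qu=Cr^{-n}qU\le CLu.$$
This proves (12), and hence (b). ∎

### Proof of (c)

Let $f$ be regular. If $y$ is a slow path for $F_-$, then $y(s+\theta)+d\theta$ is a slow path for $F_+$. If $y$ is a fast path for $F_-$, then $y(s+\theta)+(d+\kappa)\theta$ is a fast path for $F_+$. So (c) follows from (a) and (b). ∎

## 5. The explicit criteria

### Proof of Corollary 2

Take $\ell=\min\{1,\log\sigma\}$. By Theorem 1(a), applied with $w$ in place of $\ell$, it suffices to show that the function $\phi$ of Section 3 has no path. Suppose that it has one.

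Put $B(s)=e^{-ns}f_-(e^{-s})$, so that $\int^\infty B(s)\rho(e^{-s})\,ds=\infty$. We have $e^{-ds}\phi(s)\ge cB(s')$ for $|s-s'|\le w$. The condition on $h$ implies $h(t)/t\to\infty$ and $\int^\infty dt/h<\infty$.

First suppose that the path is slow, $g(0)>0$ and $m>n$. Then $\inf k>0$, so $\phi$ is essentially bounded near $\infty$, and $B(s)\le Ce^{-ds}$. Choosing $t=e^{-ds}$ in the hypothesis gives $\rho(e^{-s})\le g(1)/h(e^{-ds})$. Hence
$$\int^\infty B(s)\rho(e^{-s})\,ds\le C\int^\infty \frac{dt}{h(t)}<\infty,$$
a contradiction.

In all other cases we have a solution $y$ of (4), with $F=\phi$, for which (3) applies at $t=e^{y+ds}$. Put $I_i=[iw,(i+1)w]$ and $c_0=e^{-|d|w}$. For large $i$ and $s,s'\in I_i$,
$$\phi(s)K(y(s)+ds)\ge cB(s')\,e^{-y(s)}g\big(c_0e^{y(s)}e^{ds'}\big).$$
Define $\alpha_i$ and $b$ as follows.

- If $y\to\infty$, put $\alpha_i=\sup_{s'\in I_i}B(s')\rho(e^{-s'})$ and $b(y)=e^{-y}h(c_0e^y)$.
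- If $y$ is bounded, put $\alpha_i=\sup_{s'\in I_i}B(s')g(\varepsilon e^{ds'})$ with $\varepsilon=c_0e^{\inf y}$, and $b=1$.

In both cases, on $I_i$ with $i$ large, we have $b(y)\ge1$ and $\phi K(y+ds)\ge c\alpha_ib(y)$. Therefore $y'b(y)^{-1/m}\ge c\Theta(\alpha_i)$ there. The left side is integrable near $\infty$. So a tail of $\sum\Theta(\alpha_i)$ converges, and hence so does a tail of $\sum\alpha_i$. This contradicts one of the two divergence hypotheses. ∎

### Proof of Corollary 3

*Necessity of (D).* If (D) fails for some $\varepsilon$, Lemma 5 applies with $H=Cfg(\varepsilon|x|^{m-n})$. It gives a slow path.

*Necessity of (KO).* If (KO) fails, then $\int_0^\infty K^{-1/m}=\infty$. So the separable equation
$$z'=\big(F_+^{1/m}+(d+\kappa)K(0)^{-1/m}\big)K(z)^{1/m},\qquad z(0)=0,$$
has a global solution. Then $z-(d+\kappa)s$ is a fast path for $F_+$.

*(i) and (ii).* Regularity gives $f(x)\le Cf_-(e^{-\theta}|x|)$ a.e. near $0$, with $\sigma=e^\ell$. Thus (D) implies the last hypothesis of Corollary 2. For (i), apply that corollary with $\rho=g(r^{m-n})$ and $h=ct^p$. For (ii), take $\rho=1$ and $h=g$.

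*(iii).* Put $p=\nu/m>1$. We have $K(z)^{1/m}\asymp z^p$ for $z\ge1$. By regularity, the upper limit in (iii) is finite exactly when
$$\int_s^\infty F_-^{1/m}\,dt\le Cs^{1-p}\quad\text{for large }s.\tag{13}$$
Suppose (13) holds. Summing over dyadic intervals gives $y(s):=\int_{s_0}^sF_-^{1/m}t^p\,dt\le Cs$. Hence
$$y'=F_-^{1/m}s^p\ge c\big(F_-K(y+(d+\kappa)s)\big)^{1/m},$$
so $y$ is a fast path.

Conversely, a path gives a solution $y$ of (4). Put $z=y+ds$. Since $d>0$, for large $s$ we have $z\ge cs$ and
$$z'\ge d+\epsilon\Theta(F_-K(z))\ge cF_-^{1/m}z^p.$$
Integrating $z^{-p}z'$ over $(s,\infty)$ gives (13).

*(iv).* Here $F_-\asymp e^{-\gamma s}$, and (D) means that
$$J:=\int^\infty K(z)e^{-\gamma z/d}dz=\infty.$$
We show that any path forces $J<\infty$.

For a slow path, substitute $z=y+ds$. Since $d\le z'\le d+1/2$,
$$J\le C\int^\infty e^{-\gamma s}K(z)e^{-\gamma y/d}ds\le C\int^\infty y'e^{-\gamma y/d}ds<\infty.$$

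For a fast path, $z=y+(d+\kappa)s$ satisfies
$$z'\ge d+\kappa+\epsilon\Theta(F_-K(z))\ge ce^{-\gamma s/m}K(z)^{1/m}.$$
Since $K(z)\ge cz^\nu$, integration over $(s,\infty)$ gives $z(s)\le Ce^{\gamma s/(\nu-m)}$. Integration over $(s,s+1)$ then gives
$$K(z(s))\le Ce^{\gamma s}z(s+1)^m\le Ce^{\gamma\nu s/(\nu-m)}.$$
Also $s\le z(s)/(d+\kappa)+C$. Therefore, for all large $z$,
$$K(z)\le C\exp\frac{\gamma\nu z}{(\nu-m)(d+\kappa)}.$$
The assumption $\nu\kappa>m(d+\kappa)$ says that the coefficient of $z$ is less than $\gamma/d$. So $J<\infty$. ∎

### Proof of Proposition 4

Here $\kappa=0$. Choose $\eta>0$ with $(p-1)(d+\eta)\le m-\eta$. Put
$$Y_0=1/\eta,\qquad Y_i=Y_{i-1}+e^{mY_{i-1}/d},\qquad s_i=Y_i/\eta.$$
Define $y$ by $y(0)=0$ and
$$y'(s)=e^{-\eta s}+\sum_{i\ge1}e^{mY_{i-1}/d}e^{-m(s-s_i)}\mathbf 1_{\{s>s_i\}}.$$
Then $y\le Y_i$ on $[0,s_{i+1}]$. Hence $y(s_i)\le Y_{i-1}$ for $i\ge1$, and $y(s)\le\eta s$ for $s\ge s_0$.

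Put $t_i=e^{y(s_i)+ds_i}$ and
$$g(t)=t^p+\sum_{i\ge1}t_i^{m/d}(t-t_i)_+.$$
This function is convex and satisfies (KO). Each term of the sum contributes the same positive amount to $\int_1^\infty g(t)t^{-2-m/d}dt$, so (D) holds.

The inequality $e^{y(s)+ds}>t_i$ is equivalent to $s>s_i$. So, for $s\ge s_0$,
$$e^{-ms}K(y+ds)\le e^{-\eta s}+\sum_{i\ge1}e^{my(s_i)/d}e^{-m(s-s_i)}\mathbf 1_{\{s>s_i\}}\le y'(s).$$
Thus $y$ is a fast path for $F_+\asymp e^{-ms}$, and Theorem 1(b) applies. For $m=2$ it gives a positive solution of $\Delta u\ge cg(u)$ with a nonremovable singularity. ∎

## 6. Compact singular sets

Let $S$ be a compact subset of a bounded domain $\Omega$, with $|S_r\setminus S|\le Cr^{n-D}$ for small $r$. Let $g(0)=0$, and let $f>0$ satisfy (I) on $\Omega\setminus S$. Solutions in $\Omega\setminus S$ and removability are defined as before, with $u$ extended by zero on $S$, as in [2].

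In this section $d=n-D-m$, and $\operatorname{dist}(x,S)$ replaces $|x|$ in the definitions of $s$, $\mathcal A$ and $F_-$.

**Theorem 7.** Suppose that, for every $\epsilon>0$, inequality (4) with $F=F_-$ has no locally Lipschitz solution on any half-line. Then $S$ is removable for every solution.

*Proof.* We follow Section 3 with $j=0$, with $a$ large, and with $\operatorname{dist}(x,S)$ in place of $|x|$. To obtain $\psi_{a,\delta}$, mollify the indicator of $\{\operatorname{dist}(x,S)>(e^{-a}+e^{-a-\delta})/2\}$ at scale $(e^{-a}-e^{-a-\delta})/4$. Then (6) and (7) hold, and the volume bound gives (5).

Steps 1–3 of Lemma 6 use only (5)–(7). They produce a solution of (4) unless $\Phi_0\le0$ everywhere. Since slow paths also solve (4), the last three paragraphs of Section 3 then give removability. ∎

Theorem 7 contains (B). Assume (KO), and let $y$ solve (4). For large $s$ put $r=e^{\ell-s}$ and $v(t)=c_0r^{-d}e^{y(t)}$, with $c_0$ a small constant. On $[s,s+1]$ we have
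$$y'=v'/v\ge c\,\Theta\big(\Lambda(r)^mk(v)\big).\tag{14}$$
If $\Lambda(r)^mk(v(s))\ge1$, integration of (14) gives $\Psi(v(s))\ge c\Lambda(r)$. Otherwise $\Psi(v(s)/e)\ge k(v(s))^{-1/m}\ge\Lambda(r)$. In either case,
$$e^{y(s)}\le Cr^d\Psi^{-1}(c\Lambda(r)).$$
Under (B1) this is impossible, because $y$ is nondecreasing. Under (B2) it makes $y$ bounded, while (14) gives $y'\ge c>0$ for large $s$, which is again impossible. Since every path yields a solution of (4), Theorem 1(a) likewise contains (B) for $S=\{0\}$.

## References

1. A. A. Kon'kov, A. E. Shishkov, *On removable singularities of solutions of higher-order differential inequalities*, Adv. Nonlinear Stud. 20 (2020); arXiv:2002.07533.
2. A. A. Kon'kov, A. E. Shishkov, *On removable singular sets for solutions of higher order differential inequalities*, Fract. Calc. Appl. Anal. 26 (2023); arXiv:2202.11605.
3. A. A. Kon'kov, A. E. Shishkov, *On a necessary condition for removing singularities of solutions of nonlinear elliptic inequalities*, arXiv:2606.15413 (2026).
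4. A. A. Kon'kov, *Behavior of solutions of quasilinear elliptic inequalities*, J. Math. Sci. 134 (2006).
5. H. Brezis, L. Véron, *Removable singularities for some nonlinear elliptic equations*, Arch. Rational Mech. Anal. 75 (1980), 1–6.
6. J. L. Vázquez, L. Véron, *Isolated singularities of some semilinear elliptic equations*, J. Differential Equations 60 (1985), 301–321.
7. P. Baras, M. Pierre, *Singularités éliminables pour des équations semi-linéaires*, Ann. Inst. Fourier 34 (1984), 185–206.
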